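# AUTOMORPHISMS OF THE ENDOMORPHISM SEMIGROUP OF A POLYNOMIAL ALGEBRA OVER A COMMUTATIVE RING

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $R$ and $S$ be *arbitrary* nonzero commutative rings, and let $X,Y$ be sets of variables, finite or infinite, with $|X|\ge2$. We prove that every isomorphism $\operatorname{End}R[X]\to\operatorname{End}S[Y]$ is conjugation by a semi-linear isomorphism $R[X]\to S[Y]$. The same holds for equivalences between categories of finitely generated free commutative algebras. This extends theorems of Berzins and of Belov-Kanel and Lipyanski from fields to all commutative rings.

The bound $|X|\ge2$ is sharp: $\operatorname{End}\mathbb F_q[x]$ has continuum many automorphisms. For $R$ reduced or Noetherian, all automorphisms of $\operatorname{End}R[x]$ are semi-inner if and only if no nonzero polynomial vanishes identically on $R$.

## 1. INTRODUCTION

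We study the group $\operatorname{Aut}\operatorname{End}A$, where $A$ is a polynomial algebra over a commutative ring $R$ and $\operatorname{End}A$ is its semigroup of $R$-algebra endomorphisms. Ground rings are commutative with $1\ne0$.

Our main result (Theorem 3.2) says that, for $|X|\ge2$, every isomorphism $\Phi:\operatorname{End}R[X]\to\operatorname{End}S[Y]$ has the form $\Phi(g)=s\circ g\circ s^{-1}$, where $s:R[X]\to S[Y]$ is a ring isomorphism with $s(R)=S$. Such a $\Phi$ is called *semi-inner*. The rings may have nilpotents and need not be Noetherian. In particular, the abstract semigroup determines the ground ring and the number of variables.

The question comes from Plotkin's universal algebraic geometry [11]. There, automorphisms of the category of free algebras govern when two algebras have the same geometry. For $R=S$ a field and $X=Y$ finite, the theorem is due to Berzins [4] when the field is infinite, and to Belov-Kanel and Lipyanski [2] in general; see also [13]. Andrist and Kraft [1] proved that an affine variety over an algebraically closed field which contains an affine line is determined by its endomorphisms, up to a field automorphism. Over arbitrary rings, van Dobben de Bruyn [6] described the equivalences between categories of *all* commutative algebras. Theorem 4.1 below needs only the finitely generated free ones.

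The case of one variable, considered earlier in [3, 7], behaves differently. We show that $\operatorname{Aut}\operatorname{End}\mathbb F_q[x]$ contains the symmetric group of an infinite set (Theorem 3.6). The theorem of [2] is stated without a restriction on the number of variables, so one variable over a finite field must be excluded from it. For reduced rings and for Noetherian rings, we determine exactly when all automorphisms of $\operatorname{End}R[x]$ are semi-inner (Theorem 3.10).

The approach of [2] rests on the transcendence degree of the image of an endomorphism. We work instead with retracts and their tangent modules, and recover the affine line from the action of multiplication on tangent vectors. The exceptional automorphisms come from trinomials which are free generators with respect to composition. Their construction uses Ritt's second theorem and a consequence of the classification of finite simple groups. The positive results use neither.

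## 2. ON THE ENDOMORPHISM SEMIGROUP OF A POLYNOMIAL ALGEBRA

**2.1. Retracts and their tangent modules.** Call an $R$-algebra *projective* if it is a retract of a polynomial $R$-algebra. A homomorphism from a projective algebra to a quotient $C/\mathfrak a$ lifts to $C$. If $\sigma:R\to S$ is an isomorphism, a ring homomorphism from an $R$-algebra to an $S$-algebra is *$\sigma$-semi-linear* if it acts on scalars by $\sigma$. We write $f^\sigma$ for the result of applying $\sigma$ to the coefficients of a polynomial $f$.

**Definition 2.1.** A *realization* of a category $\mathcal C$ over $R$ is a fully faithful contravariant functor $\mathcal O_R$ from $\mathcal C$ to projective $R$-algebras, such that $R[x,y]$ is a retract of some $\mathcal O_R(W)$.

**Proposition 2.2.** *Let $\mathcal O_R$ and $\mathcal O_S$ be realizations of the same category over $R$ and $S$. Then there are an isomorphism $\sigma:R\to S$ and $\sigma$-semi-linear isomorphisms $s_W:\mathcal O_R(W)\to\mathcal O_S(W)$, natural in $W$.*

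The proof needs some notation and five lemmas. Replace $\mathcal C$ by its idempotent completion. Its objects are pairs $(W,e)$ with $e$ an idempotent endomorphism of $W$, and its morphisms $(W,e)\to(W_1,e_1)$ are the $g:W\to W_1$ with $g=e_1\circ g\circ e$. Both realizations extend, by taking the image of the idempotent.

Now $\mathcal C$ has objects $L,L^2,M,M^2$ with
$$\mathcal O_R(L)=R[x],\quad \mathcal O_R(L^2)=R[x,y],\quad \mathcal O_S(M)=S[x],\quad \mathcal O_S(M^2)=S[x,y].$$
It also has a terminal object $*$, with $\mathcal O_R(*)=R$ and $\mathcal O_S(*)=S$. By full faithfulness, $L^2=L\times L$ and $M^2=M\times M$ in $\mathcal C$, and we may identify
$$\mathcal O_R(W)=\operatorname{Hom}(W,L),\qquad \mathcal O_S(W)=\operatorname{Hom}(W,M).$$
Thus morphisms into $L$ are added and multiplied in an $R$-algebra, and morphisms into $M$ in an $S$-algebra. Composition is written with $\circ$ or as substitution. The projections $L^2\to L$ are $p_1,p_2$.

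Each of the four objects has an origin, which is a morphism $0$ from $*$. A morphism preserving origins is *pointed*. Put
$$D=\operatorname{Hom}(L,M)=S\oplus I,\qquad E=\operatorname{Hom}(M,L)=R\oplus J,\qquad P=I/I^2,$$
where $I$ and $J$ are the ideals of pointed morphisms. Each $\gamma\in J$ defines an $S$-linear form on $P$:
$$d\gamma(\varphi)=(\varphi\circ\gamma)'(0).$$
Every statement below has a counterpart with $(R,L)$ and $(S,M)$ exchanged.

**Lemma 2.3.** (1) *The $S$-module $P$ is projective, and every linear form on it is $d\gamma$ for some $\gamma\in J$.*

(2) *There is $u\in J$ with $u(1)=1$.*

(3) *There are finitely many $\gamma_k\in J$ and $\varphi_k\in I$ with $\sum d\gamma_k(\varphi_k)=1$.*

*Proof.* (1) The algebra $D$ is a retract of a polynomial algebra, which we augment through $D\to S$. Hence $P$ is a direct summand of a free module. A linear form on $P$ gives a homomorphism $D\to S[x]/(x^2)$. A lift to $S[x]$ gives the required $\gamma$.

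(2) The points $0,1:*\to L$ give a homomorphism $D\to S\times S=S[x]/(x^2-x)$. Lift it to $S[x]$.

(3) Otherwise the values of all linear forms on $P$ lie in a maximal ideal $\mathfrak n$. The dual basis lemma gives $P=\mathfrak nP$, so $I\subset I^n+\mathfrak nD$ for all $n$. Therefore $v\circ u\equiv0\pmod{\mathfrak n}$ for every $v\in I$. But the counterpart of (2) provides $v$ with $(v\circ u)(1)=1$. □

**Lemma 2.4.** *Let $I_2\subset\mathcal O_S(L^2)$ be the ideal of pointed morphisms. For $\psi\in I_2$ and $n\ge1$ there are finitely many $\varphi_k,\psi_k\in I$ such that*
$$\psi\equiv\psi(p_1,0)+\psi(0,p_2)+\sum_k(\varphi_k\circ p_1)(\psi_k\circ p_2)\pmod{I_2^n}.$$

*Proof.* For $\gamma,\delta\in J$, the linear part of the polynomial $\psi(\gamma(x),\delta(y))\in S[x,y]$ gives
$$\psi(\gamma,\delta)'(0)=\psi(\gamma,0)'(0)+\psi(0,\delta)'(0).\tag{2.1}$$
The proof of Lemma 2.3(1) applies also to $L^2$, and linear forms separate the elements of a projective module. Thus $\psi-\psi(p_1,0)-\psi(0,p_2)\in I_2^2$.

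It follows that $I\circ p_1$ and $I\circ p_2$ generate $\mathcal O_S(L^2)/I_2^n$ as an $S$-algebra. Express $\psi$ through these generators. Restriction to the two axes identifies the terms involving only $p_1$ or only $p_2$. □

Applying (2.1) to $\varphi\circ(p_1+p_2)$ and $\varphi\circ(p_1p_2)$, we get
$$d(\gamma+\delta)=d\gamma+d\delta,\qquad d(\gamma\delta)=0\qquad(\gamma,\delta\in J).\tag{2.2}$$

**Lemma 2.5.** *The module $P$ is invertible. There is a ring isomorphism $\sigma:R\to S$ such that, for $a\in R$, $\varphi\in I$ and $\gamma\in J$,*
$$\varphi\circ(ax)\equiv\sigma(a)\varphi\pmod{I^2},\qquad \sigma\big((\gamma\circ\varphi)'(0)\big)=(\varphi\circ\gamma)'(0).$$

*Proof.* A polynomial $f\in xR[x]$ acts on $P$ by $f^*\varphi=\varphi\circ f$. By (2.2),
$$d\gamma\circ f^*=d(f\circ\gamma)=d(f'(0)\gamma).$$
So $f^*$ depends only on $a=f'(0)$; call it $\sigma(a)$. The same formula and (2.2) show that $\sigma:R\to\operatorname{End}_SP$ is a ring homomorphism.

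For $\varphi\in P$ and a linear form $\lambda$, put $\theta_{\varphi,\lambda}(\psi)=\lambda(\psi)\varphi$. We have $(\gamma\circ\varphi)^*=\theta_{\varphi,d\gamma}$. Hence all these operators lie in $\sigma(R)$ and commute.

Take $\varphi_k$ and $\lambda_k=d\gamma_k$ from Lemma 2.3(3), and put $\Theta=\sum\theta_{\varphi_k,\lambda_k}$. Summing the equalities $\theta_{\varphi,\lambda_k}\theta_{\varphi_k,\lambda}=\theta_{\varphi_k,\lambda}\theta_{\varphi,\lambda_k}$ gives $\theta_{\varphi,\lambda}=\lambda(\varphi)\Theta$. Therefore
$$\varphi=\sum_k\theta_{\varphi,\lambda_k}(\varphi_k)=\sum_k\lambda_k(\varphi)\Theta(\varphi_k),$$
and the $\varphi_k$ generate $P$.

As $P$ is finitely generated and projective, the $\theta_{\varphi,\lambda}$ span $\operatorname{End}_SP$, which is thus commutative. So $P$ has rank at most one at every prime. By Lemma 2.3(3) the rank is exactly one.

Consequently $\operatorname{End}_SP=S$ and $\theta_{\varphi,\lambda}=\lambda(\varphi)$, which gives both formulas. By Lemma 2.3(3) and its counterpart, the elements $(\varphi\circ\gamma)'(0)$ generate $S$ additively, and the elements $(\gamma\circ\varphi)'(0)$ generate $R$ additively. Hence the counterpart $S\to R$ of $\sigma$ is its inverse. □

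**2.2. Recovering the affine line.** We next differentiate the multiplication of $L$ in one of its arguments.

**Lemma 2.6.** *There is a $\sigma$-semi-linear homomorphism $\chi:E\to S[x]$ with $\chi(a\circ w)=\chi(a)\circ w$ for all $w\in S[x]$. Moreover, $\chi(\gamma)'(0)=1$ for some $\gamma\in J$.*

*Proof.* Let $\mathcal B$ be the set of morphisms $\beta:M^2\to L$ with $\beta(x,0)=0$. It is an $E$-module, with $a\in E$ acting as multiplication by $a(x)$. Put $T=\operatorname{Hom}_S(P,S[x])$, an invertible $S[x]$-module. Define $\partial:\mathcal B\to T$ by
$$\varphi\circ\beta\equiv\partial\beta(\varphi)\,y\pmod{y^2}.$$
This map is onto, since homomorphisms $D\to S[x,y]/(y^2)$ lift to $S[x,y]$.

Lemma 2.4 for $\varphi\circ(p_1+p_2)$ shows that $\partial$ is additive modulo every power of $x$. So it is additive. For $\varphi\circ(p_1p_2)$ the same lemma gives
$$\partial(a\beta)(\varphi)\equiv\sum_k(\varphi_k\circ a)\,\partial\beta(\psi_k)\pmod{x^{n-1}}\qquad(a\in J),\tag{2.3}$$
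where $\varphi_k,\psi_k$ depend only on $\varphi$ and $n$. Since $n$ is arbitrary, $\partial\beta\mapsto\partial(a\beta)$ is a well-defined $S[x]$-linear endomorphism of $T$. For $a\in R$, Lemma 2.5 gives $\partial(a\beta)=\sigma(a)\partial\beta$.

Thus for every $a\in E$ there is a unique $\chi(a)\in S[x]$ with $\partial(a\beta)=\chi(a)\partial\beta$ for all $\beta$. The map $\chi$ is a ring homomorphism extending $\sigma$. In particular,
$$\varphi\big(a(x)\gamma(y)\big)\equiv\chi(a)\,d\gamma(\varphi)\,y\pmod{y^2}.\tag{2.4}$$
Substituting $w(x)$ for $x$ and using Lemma 2.3(3), we obtain $\chi(a\circ w)=\chi(a)\circ w$.

The elements $\chi(\gamma)'(0)$, $\gamma\in J$, form an ideal of $S$. We show that no maximal ideal $\mathfrak n$ contains it. For the rest of the proof, polynomials and their orders at $x=0$ are taken modulo $\mathfrak n$.

Choose $z\in I$ and $\gamma\in J$ with $d\gamma(z)\notin\mathfrak n$. Then $z$ spans $P/\mathfrak nP$. So, modulo $I^n+\mathfrak nD$, every element of $I$ is a polynomial in $z$ without constant term. Apply (2.3) with $\varphi=z$ and $\beta=\gamma(y)$. It yields polynomials $C_n$ without constant term such that $\chi(a)\equiv C_n(z\circ a)\pmod{x^{n-1}}$ for all $a\in J$. As $z\circ\gamma$ has order one, the case $a=\gamma$ determines $C_n$ modulo $x^{n-1}$. Hence the $C_n$ converge to a series $C\in x(S/\mathfrak n)[[x]]$ with
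$$\chi(a)=C(z\circ a)\qquad(a\in J).$$
This series is nonzero, because $\chi(u)(1)=\chi(u(1))=1$. Let $m\ge1$ be its order.

Take $N>m$ and $a=\gamma\cdot(\gamma\circ x^N)$. By (2.4) with $y=x^N$, the order of $z\circ a$ is $m+N$. So $\chi(a)$ has order $m(m+N)$. On the other hand, $\chi(a)=\chi(\gamma)\cdot(\chi(\gamma)\circ x^N)$ has order $m+mN$. Thus $m=1$, that is, $\chi(\gamma)'(0)\notin\mathfrak n$. □

**Lemma 2.7.** *Let $h\in xR[x]$ have invertible linear coefficient. If $h(x^n)=h(x)^n$ for $n=2,3$, then $h=x$.*

*Proof.* The linear coefficient is an invertible idempotent, so it is $1$. Suppose $h\equiv x+bx^k\pmod{x^{k+1}}$ with $k\ge2$. The coefficients of $x^{n+k-1}$ give $nb=0$ for $n=2,3$. Hence $b=0$. □

**Proof of Proposition 2.2.** The $R$-algebra homomorphism $a\mapsto\chi(a)^{\sigma^{-1}}$ from $\mathcal O_R(M)$ to $\mathcal O_R(L)$ comes from a morphism $i:L\to M$. Thus $\chi(a)=(a\circ i)^\sigma$. By Lemma 2.6, $a\circ f^\sigma\circ i=a\circ i\circ f$ for all $a\in E$ and $f\in R[x]$. Together with the counterpart $j:M\to L$ of $i$, this gives
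$$f^\sigma\circ i=i\circ f,\qquad f\circ j=j\circ f^\sigma.$$
Taking $f=0$ shows that $i$ and $j$ are pointed. The polynomial $h=j\circ i$ commutes with every $f\in R[x]$.

By Lemma 2.6 and its counterpart, there are $\gamma\in J$ and $\varphi\in I$ such that $\gamma\circ i$ and $\varphi\circ j$ have linear coefficient $1$. Write $\varphi\circ j=g^\sigma$. Then $(\gamma\circ\varphi)\circ h=(\gamma\circ i)\circ g$, so $h'(0)$ is invertible. Lemma 2.7 gives $j\circ i=\mathrm{id}$. By symmetry $i\circ j=\mathrm{id}$.

The maps $s_W(a)=i\circ a$ are therefore natural bijections. For $a\in E$ we have
$$s_M(a)=i\circ(a\circ i)\circ j=(a\circ i)^\sigma=\chi(a),$$
so $s_M$ is a $\sigma$-semi-linear homomorphism. Finally, homomorphisms $\mathcal O_S(W)\to S[x]$ separate elements: embed $\mathcal O_S(W)$ in a polynomial algebra and substitute suitable powers of $x$ for the variables. They all come from morphisms $M\to W$. By naturality, every $s_W$ is a $\sigma$-semi-linear homomorphism. □

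**2.3. Free generators for composition over a finite field.** This subsection is needed only in §3.3. Fix a power $q$ of a prime $p$, and put $k=\overline{\mathbb F}_p$. We call $h\in k[x]$ *separable* if $h'\ne0$. We use two published results.

**Theorem 2.8.** (Ritt's second theorem, in the form of Zannier [14]; see also [8, §3].) *Let $g\circ h=g_1\circ h_1$, with all four polynomials separable. Suppose that $\deg g=\deg h_1$ and $\deg h=\deg g_1$ are coprime and greater than $1$. Then, up to composition with linear polynomials on both sides, each of the four is a Dickson polynomial or one of $x^n$, $x^jw(x)^n$, $x^jw(x^n)$, where $n\ge2$ and $p\nmid n$.*

**Theorem 2.9.** (Li and Xia [10, Theorem 1.1].) *There is a constant $\ell_0\ge7$ with the following property. Let $\ell>\ell_0$, with $\ell+1$ not a prime power. Let $\Gamma=HK$ be a finite almost simple group, where $H$ is solvable and $K$ is core-free with a composition factor $\mathrm{Alt}(\ell-1)$. Then the socle of $\Gamma$ is $\mathrm{Alt}(\ell)$.*

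This form is read off from their classification. In its infinite families with classical socle, the nonabelian composition factors of $K$ are of Lie type. In those with socle $\mathrm{Alt}(n)$, the only such factor is $\mathrm{Alt}(n-1)$, or $\mathrm{Alt}(n-2)$ with $n$ a prime power. Only finitely many other cases have $K$ nonsolvable.

**Definition 2.10.** A *special trinomial* is a polynomial
$$f=x^\ell+x^{r+1}+x^r,$$
where $\ell$ and $r$ are primes congruent to $1$ modulo $4p(q-1)$, and $\ell_0<r<\ell<2r-1$.

By the prime number theorem for progressions, there are special trinomials of infinitely many degrees. They all induce the same function $a\mapsto a^2+2a$ on $\mathbb F_q$. Note that $\ell+1\equiv2\pmod4$ is not a prime power.

**Lemma 2.11.** *Let $f$ be special.*

(1) *The Galois group of $f(x)-t$ over $k(t)$ contains $\mathrm{Alt}(\ell)$.*

(2) *If $f\circ\mu=\lambda\circ f$ with $\lambda,\mu$ linear, then $\lambda=\mu=x$.*

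(3) *$f$ is not one of the polynomials described in Theorem 2.8.*

*Proof.* Put $m=\ell-r$. Then $4p\mid m$, and $f=x^r(x^m+x+1)$, where the second factor has derivative $1$. So inertia over $t=0$ is tame and is generated by an $r$-cycle. The group is primitive, having prime degree, and $r\le\ell-3$ is prime. Jordan's theorem [5, Theorem 3.3E] gives (1).

The derivative $f'$ has $m<r-1$ nonzero roots, counted with multiplicity. Hence $0$ is the only point at which $f$ has multiplicity $r$. In (2) this forces $\mu(0)=\lambda(0)=0$. The coefficients of $x^r$ and $x^{r+1}$ then give $\mu=\lambda=x$.

By (2), the type $x^jw(x^n)$ is excluded. Each of the other types has a fibre with at most one simple point. For a Dickson polynomial of odd degree this follows from the identity $D_\ell(x,c^2)-2c^\ell=(x-2c)Q(x)^2$, with $Q$ a polynomial. But $f$ has $m$ simple zeros, and each of its other fibres has at least $\ell-2m\ge2$ simple points. □

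**Proposition 2.12.** *Let $f$ be special, and let $a\circ f\circ b=c\circ d$ with $a,b,c,d\in k[x]$ separable. Then $d\in k[f\circ b]$ or $b\in k[d]$.*

*Proof.* We use the standard translation into monodromy groups (cf. [9]). Let $G$ be the group of the Galois closure of $k(x)/k(a\circ f\circ b)$. Let $G_0\le U<V$ be the subgroups fixing $x$, $b$ and $f\circ b$, respectively. We must show that every subgroup $W\ge G_0$ satisfies $W\ge V$ or $W\le U$.

An inertia group $\mathcal I$ over infinity is solvable. Total ramification gives $W=G_0(\mathcal I\cap W)$ for every $W\ge G_0$. If $G_0\le W\le W'$ and $n=|W':W|$ is prime to $p$, then $\mathcal I\cap W'$ acts on $W'/W$ as a cyclic group of order $n$. We record two consequences.

**(A)** *Let $G_0\le U_1<V_1$ and $U_2<V_2$ be two inclusions of index $\ell$, one of which is $U<V$. If $V_1\le V_2$ and $U_1=V_1\cap U_2$, then $V_1=V_2$.*

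By Lüroth's theorem, the four fixed fields are generated by polynomials. They give an identity $c_1\circ g_1=g_2\circ d_1$ of separable polynomials, where $g_1,g_2$ have degree $\ell$, one of them is $f$, and $\deg c_1=\deg d_1=|V_2:V_1|$. The field of $U_1$ is the compositum of those of $V_1$ and $U_2$, and is totally ramified at infinity. Abhyankar's lemma therefore gives $\ell\nmid\deg c_1$. By Theorem 2.8 and Lemma 2.11(3), $\deg c_1=1$.

**(B)** *Suppose a subgroup of $G$ acts on a disjoint union of $j\ge1$ sets of size $\ell$, permuting these sets. If it is transitive on their Cartesian product, with a point stabilizer containing $G_0$, then $j=1$.*

Indeed, some element acts on the product with order $\ell^j$. It then has a cycle of length divisible by $\ell^j$ on the union. So $\ell^j\le j\ell$, and $j=1$.

*Step 1: a minimal normal subgroup.* Let $K$ be the core of $U$ in $G$, and let $N/K$ be a minimal normal subgroup of $G/K$. Then $N\not\le U$. If $V\cap UN=U$, then (A), applied to $U<V$ and $UN<VN$, gives $N\le V$. This would mean $UN=U$, which is false. Since $U$ is maximal in $V$, we get $V\le UN$. So the normal subgroup $V\cap N$ of $V$ is transitive on $V/U$, and it induces a group containing $\mathrm{Alt}(\ell)$.

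It follows that $N/K=T_1\times\dots\times T_n$ with the $T_i$ nonabelian simple. Let $\pi_i:N\to T_i$ be the projections, and put $Y_i=\pi_i(U\cap N)$. Each group $V\cap\ker\pi_i$ is normal in $V\cap N$, so on $V/U$ it acts trivially or induces at least $\mathrm{Alt}(\ell)$. Their iterated commutator lies in $K$, which acts trivially. Hence one of them, say $V\cap\ker\pi_1$, acts trivially.

Thus $Q=\pi_1(V\cap N)$ acts on $Q/Y_1\cong V/U$ as $\mathrm{Alt}(\ell)$ or $\mathrm{Sym}(\ell)$. In particular, $Y_1$ is a proper subgroup of $T_1$ with a composition factor $\mathrm{Alt}(\ell-1)$.

*Step 2: a product action.* Let $W\ge G_0$ be a subgroup with $N_W(T_1)\le U$. Then $N_W(T_1)$ normalizes $Y_1$, and $\pi_1(W\cap N)\le Y_1$. So the $W$-conjugates of $Y_1$ form a family $Z_i\le T_i$, with one member for each $i$ in the $W$-orbit $\mathcal J$ of the index $1$. Moreover, $\pi_i(W\cap N)\le Z_i$.

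Let $W$ act on $\bigsqcup_{i\in\mathcal J}T_i/Z_i$ by conjugation, and $N$ by left multiplication. The two actions agree on $W\cap N$ and define an action of $WN$. It is transitive on $\prod_{i\in\mathcal J}T_i/Z_i$, and $W$ fixes a point.

*Step 3: identification of $T_1$.* Take $W=U$ in Step 2. Then $\mathcal I_0=\mathcal I\cap UN$ is transitive on the product. We claim that $\mathcal I_1=N_{\mathcal I_0}(T_1)$ is transitive on $T_1/Y_1$ (cf. [12]).

Let $O$ be the $\mathcal I_0$-orbit of the coset $Y_1$ in the disjoint union. Consider the tuples whose $i$-th entry lies in $O$ for every $i$ in the $\mathcal I_0$-orbit of $1$. They form a nonempty $\mathcal I_0$-invariant set, hence the whole product. So $O\supset T_1/Y_1$, proving the claim.

Let $\Gamma,\Gamma_1,\Gamma_2$ be the images in $\operatorname{Aut}T_1$ of $N_{UN}(T_1)$, $\mathcal I_1$ and $N_U(T_1)$. The stabilizer of the coset $Y_1$ is $N_U(T_1)\pi_1^{-1}(Y_1)$, whose image is $\Gamma_2$. Hence $\Gamma=\Gamma_1\Gamma_2$. The group $\Gamma_2$ has $Y_1$ as a normal subgroup. So it does not contain $T_1$, and it has a composition factor $\mathrm{Alt}(\ell-1)$. Theorem 2.9 gives $T_1\cong\mathrm{Alt}(\ell)$. Therefore $Q=T_1$ and $|T_1:Y_1|=\ell$.

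Step 2 and (B) now show that
$$W\ge G_0\ \text{ and }\ N_W(T_1)\le U\quad\Longrightarrow\quad W=N_W(T_1).\tag{2.5}$$
In particular $U$ normalizes $T_1$, so $V\le UN\le V_2:=N_G(T_1)$. The group $V_2$ permutes transitively the $\ell$ subgroups of index $\ell$ in $T_1$. Let $U_2$ be the stabilizer of $Y_1$. It contains $U$, and it does not contain $V$, because $Q=T_1$. By (A), $V=N_G(T_1)$.

*Step 4: conclusion.* Since $V=G_0(\mathcal I\cap V)$, the image of $G_0$ in the group induced on $V/U$ has index at most $\ell$. So this image is the whole point stabilizer, which is a maximal subgroup.

Let $W\ge G_0$. If $W\cap V\not\le U$, then $W\cap V$ is transitive on $V/U$. Applying (A) to $W\cap U<W\cap V$ and $U<V$ gives $W\ge V$. Otherwise $N_W(T_1)=W\cap V\le U$, and (2.5) gives $W\le U$. □

Let $\mathcal F$ be a set of special trinomials of pairwise distinct degrees. Let $\mathcal N$ be the set of separable polynomials in $\mathbb F_q[x]$ which cannot be written as $a\circ f\circ b$ with $f\in\mathcal F$ and $a,b\in\mathbb F_q[x]$.

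**Corollary 2.13.** *The set $\mathcal N$ is closed under composition. Every nonconstant $h\in\mathbb F_q[x]$ has a unique expression*
$$h=n_0\circ f_1\circ n_1\circ\dots\circ f_m\circ n_m\circ x^{p^j},\qquad m,j\ge0,\quad n_i\in\mathcal N,\quad f_i\in\mathcal F.\tag{2.6}$$

*Proof.* Nonconstant polynomials can be cancelled on the right. In particular, if $g\circ e$ and a nonconstant $e$ are defined over $\mathbb F_q$, so is $g$. If $c,d\in\mathcal N$ and $c\circ d=a\circ f\circ b$, Proposition 2.12 gives $d=d_1\circ f\circ b$ or $c=a\circ f\circ b_1$. Both are impossible, so $\mathcal N$ is closed under composition.

Write $h=h_0\circ x^{p^j}$ with $h_0$ separable; this determines $j$ and $h_0$. Existence follows by induction on $\deg h_0$.

For uniqueness, let $h_0=a\circ f\circ b=c\circ g\circ d$ with $f,g\in\mathcal F$ and $b,d\in\mathcal N$. Proposition 2.12, used in both directions, gives $k[b]=k[d]$. Applied to the right factors $g\circ d$ and $f\circ b$, it then gives $k[g\circ d]=k[f\circ b]$. Thus $d=\mu\circ b$ and $g\circ\mu=\lambda\circ f$ with $\lambda,\mu$ linear. Comparing degrees gives $g=f$. Lemma 2.11(2) gives $d=b$, and so $a=c$. Induction finishes the proof. □

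## 3. AUTOMORPHISMS OF THE SEMIGROUP $\operatorname{End}A$

**3.1. Two or more variables.**

**Definition 3.1.** (cf. [2, 11]) Let $A$ be an $R$-algebra and $B$ an $S$-algebra. An isomorphism $\Phi:\operatorname{End}A\to\operatorname{End}B$ is *semi-inner* if there are an isomorphism $\sigma:R\to S$ and a $\sigma$-semi-linear isomorphism $s:A\to B$ with $\Phi(g)=s\circ g\circ s^{-1}$ for all $g$.

The map $g\mapsto g(x)$ is an anti-isomorphism from $\operatorname{End}R[x]$ to $(R[x],\circ)$. The left zeros of the latter semigroup are the constants. In these terms, semi-inner isomorphisms are the maps $h\mapsto\theta\circ h^\sigma\circ\theta^{-1}$, with $\theta$ invertible under composition.

**Theorem 3.2.** *Let $R$ and $S$ be arbitrary commutative rings, and let $|X|\ge2$. Every isomorphism $\operatorname{End}R[X]\to\operatorname{End}S[Y]$ is semi-inner. If one exists, then $R\cong S$ and $|X|=|Y|$.*

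*Every isomorphism $\operatorname{End}A\to\operatorname{End}B$ is also semi-inner whenever $A$ and $B$ are projective algebras having $R[x,y]$ and $S[x,y]$, respectively, as retracts.*

*Proof.* For the second assertion, regard $(\operatorname{End}A)^{\mathrm{op}}$ as a category with one object. The algebra $A$ realizes it over $R$. Through the given isomorphism, $B$ realizes it over $S$. Apply Proposition 2.2.

For the first assertion we must exclude $|Y|\le1$. Clearly $Y\ne\varnothing$, so suppose $|Y|=1$. Let $o\in\operatorname{End}R[X]$ send all variables to zero. Let $e_{ij}$ be the Kronecker endomorphisms, $e_{ij}(x_k)=\delta_{jk}x_i$.

In $(S[x],\circ)$ the element $o$ corresponds to a constant, which we may take to be $0$ after conjugating by a translation. The $e_{ij}$ then correspond to nonzero polynomials $h_{ij}\in xS[x]$. Since $h_{12}\circ h_{12}=0$, the polynomial $h_{12}$ vanishes modulo every prime. So $h_{11}=h_{21}\circ h_{12}$ has nilpotent coefficients, and some iterate of it is zero. But $h_{11}$ is a nonzero idempotent, a contradiction.

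Finally, $s$ carries the augmentation ideal $\mathfrak a=(X)$ to an augmentation ideal $\mathfrak b$ of $S[Y]$. The modules $\mathfrak a/\mathfrak a^2$ and $\mathfrak b/\mathfrak b^2$ are free of ranks $|X|$ and $|Y|$, so these cardinals agree. □

**3.2. One variable: semi-inner isomorphisms.**

**Definition 3.3.** A ring $R$ is *faithful* if no nonzero polynomial in $R[x]$ vanishes at all elements of $R$.

Write $\mathrm V(a_0,\dots,a_d)=\prod_{i<j}(a_j-a_i)$. By Cramer's rule, if a polynomial of degree at most $d$ vanishes at $a_0,\dots,a_d$, then $\mathrm V(a_0,\dots,a_d)$ annihilates its coefficients.

**Lemma 3.4.** *Let $R$ be faithful and $\delta\in R[x]$. If $\delta(a)=0$ in the localization $R_a$ for every $a\in R$, then $\delta=0$.*

*Proof.* Suppose that $\delta$ has degree $d$ and a coefficient $c\ne0$. By faithfulness we can choose $a_0,\dots,a_{2d}$ successively so that $c\,\mathrm V(a_0,\dots,a_{2d})\ne0$. This element remains nonzero in $R_{\mathfrak m}$ for some maximal ideal $\mathfrak m$. After adding $1$ to all the $a_i$ if necessary, at least $d+1$ of them lie outside $\mathfrak m$. These are zeros of $\delta$ in $R_{\mathfrak m}$, which contradicts Cramer's rule. □

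**Theorem 3.5.** *If $R$ and $R_{\mathrm{red}}$ are faithful, then every isomorphism $\operatorname{End}S[x]\to\operatorname{End}R[x]$ is semi-inner.*

The hypothesis holds, for example, for infinite domains, for algebras over an infinite field, and for rings with torsion-free additive group.

*Proof.* Let $\Psi:(S[x],\circ)\to(R[x],\circ)$ be an isomorphism. As in [1, 4], we start from its restriction to constants. This is a bijection $\rho:S\to R$ with $\Psi(g)(\rho(b))=\rho(g(b))$. Put $\mu_b=\Psi(bx)$ and $P_n=\Psi(x^n)$. We may conjugate $\Psi$ by invertible polynomials.

*Step 1: reduction modulo nilpotents.* Conjugating by a translation, assume $\rho(0)=0$. Then $\mu_b(0)=0$ and $\mu_b(\rho(1))=\rho(b)$, so $\rho(1)$ divides every element of $R$. After a scaling, $\rho(1)=1$.

Now $P_2(0)=0$ and $P_2(1)=1$, so $P_2$ is nonconstant modulo every prime. Comparing degrees in $P_2\circ\mu_b=\mu_b\circ\mu_b\circ P_2$ shows that $\mu_b$ has degree at most one modulo every prime. Hence $\mu_b\equiv\rho(b)x$ modulo the nilradical, and $\rho$ is multiplicative modulo the nilradical. So $P_n-x^n$ takes only nilpotent values. Since $R_{\mathrm{red}}$ is faithful, its coefficients are nilpotent.

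*Step 2: we may assume $P_2=x^2$ and $P_3=x^3$.* The coefficients of $P_2-x^2$ and $P_3-x^3$ generate a nilpotent ideal $\mathfrak a$. It suffices to move them into $\mathfrak a^2$ by conjugating with a polynomial congruent to $x$ modulo $\mathfrak a$. Such a polynomial is invertible under composition.

Work modulo $\mathfrak a^2$, and put $N=\mathfrak a/\mathfrak a^2$. For $n=2,3$ write $P_n=x^n(1+\gamma_n)$, where $\gamma_n\in x^{-n}N[x]$. Define operators $T_nv=v(x^n)-nv$ on $N[x,x^{-1}]$. The relation $P_2\circ P_3=P_3\circ P_2$ becomes
$$T_3\gamma_2=T_2\gamma_3.$$

As a $\mathbb Z[T_2,T_3]$-module, $N[x,x^{-1}]$ is the direct sum of the constants and of copies of the polynomial module $N[T_2,T_3]$, one for each exponent prime to $6$. On the constants, $T_2=-1$. In each summand the relation therefore has the solution
$$\gamma_2=T_2v,\qquad\gamma_3=T_3v.$$
If $v$ has a pole of order $m>0$, then $T_2v$ has a pole of order $2m$. Hence $m\le1$, and $\theta=x(1+v)$ is a polynomial. Finally,
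$$\theta^{-1}\circ P_n\circ\theta=x^n(1+\gamma_n-T_nv)=x^n.$$

After these conjugations the congruences of Step 1 still hold. The elements $\rho(0)$ and $\rho(1)$ are now idempotents congruent to $0$ and $1$ modulo nilpotents. So they equal $0$ and $1$.

*Step 3: multiplication.* Let $a=\rho(b)$. In $R_a[x]$ write $\mu_b=ax(1+\omega)$, with $\omega$ nilpotent. If $n$ is a power of $2$ or of $3$, then $\mu_b(x)^n=\mu_{b^n}(x^n)$. So $(1+\omega)^n\in R_a[x^n]$. Its degree is bounded independently of $n$, so it is constant for large such $n$.

Taking two coprime values of $n$, we see that the unit $1+\omega$ is constant. Since $\mu_b(1)=a$, we get $\mu_b=ax$ in $R_a[x]$. Thus $\rho(bb')=\rho(b)\rho(b')$ in $R_{\rho(b)}$, and by symmetry in $R_{\rho(b')}$. Lemma 3.4, applied to $\mu_b-ax$, gives $\mu_b=ax$ in $R[x]$. So $\rho$ is multiplicative.

*Step 4: addition.* Put $\tau_b=\Psi(x+b)$ and $\tau=\tau_1$. With $a=\rho(b)$ we have
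$$\tau_b(ax)=a\tau(x),\qquad\tau_b(1)=\tau(a).$$
So $\tau(a)=a\tau(1/a)$ in $R_a$. After clearing denominators, Lemma 3.4 gives $\tau(x)=x\tau(1/x)$. Since $\tau(0)=1$, this forces $\tau=x+1$.

Hence $\tau_b=x+a$ in $R_a[x]$. Symmetry and Lemma 3.4, used as in Step 3, give the same equality in $R[x]$. So $\rho$ is a ring isomorphism. The polynomials $\Psi(g)$ and $g^\rho$ agree on $R$, and therefore coincide. □

**3.3. One variable: automorphisms that are not semi-inner.** By Lemma 2.7, a semi-inner automorphism of $(R[x],\circ)$ which fixes $x^2$, $x^3$ and all constants is the identity. The automorphisms constructed below fix these elements. So they are not semi-inner unless they are trivial.

**Theorem 3.6.** *The group $\operatorname{Aut}\operatorname{End}\mathbb F_q[x]$ contains the symmetric group of a countably infinite set. It has the cardinality of the continuum, while only finitely many of its elements are semi-inner.*

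*Proof.* Take $\mathcal F$ infinite in Corollary 2.13. For a permutation $\pi$ of $\mathcal F$, let $\Phi_\pi$ fix the constants and replace each $f_i$ in (2.6) by $\pi(f_i)$. Corollary 2.13 shows that $\Phi_\pi$ is a bijection which respects composition of separable polynomials.

Let $h^{(j)}$ be obtained by raising the coefficients of $h$ to the power $p^j$. This operation preserves $\mathcal N$ and fixes each element of $\mathcal F$, so it commutes with $\Phi_\pi$. Since $x^{p^j}\circ h=h^{(j)}\circ x^{p^j}$, the map $\Phi_\pi$ respects composition of all nonconstant polynomials. It respects composition with constants because all special trinomials induce the same function on $\mathbb F_q$.

Clearly $\pi\mapsto\Phi_\pi$ is an injective homomorphism. The semigroup is countable, and $\mathbb F_q[x]$ has only finitely many ring automorphisms. □

**Remark 3.7.** In one variable, every automorphism of $\operatorname{End}A$ is conjugation by a bijection of $A$, namely $g(x)\mapsto\Phi(g)(x)$. Thus it is quasi-inner in the sense of [2]. The step of [2] which fails for $\mathbb F_q[x]$ is the passage from quasi-inner to semi-inner automorphisms (Proposition 3.4 of the arXiv version).

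**Corollary 3.8.** *Suppose that $R$ has a nonzero direct factor $R_0$ of characteristic $p$ which satisfies the identity $a^q=a$, with $q>1$ a power of $p$. Then $\operatorname{End}R[x]$ has an automorphism that is not semi-inner.*

*Proof.* Fix $\pi\ne1$. Each finitely generated subring of $R_0$ is a finite product of subfields of $\mathbb F_q$. Since $\Phi_\pi$ commutes with $\operatorname{Gal}(\mathbb F_q/\mathbb F_p)$, it acts factor by factor on polynomials over such a subring. This action $\Phi$ is characterized by $\Phi(h)^\varepsilon=\Phi_\pi(h^\varepsilon)$ for all homomorphisms $\varepsilon$ from the subring to $\mathbb F_q$. So it is compatible with enlarging the subring, and defines a nontrivial automorphism of $(R_0[x],\circ)$. Extend it by the identity on the other factor. □

A second construction covers rings such as $\mathbb Z/p^n$ with $n\ge2$.

**Proposition 3.9.** *Let $\mathfrak m=\operatorname{Ann}(c)$ be a maximal ideal of $R$ with $R/\mathfrak m=\mathbb F_q$ and $\mathfrak m\ne\mathfrak m^2$. Then $\operatorname{End}R[x]$ has an automorphism that is not semi-inner.*

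*Proof.* If $c\notin\mathfrak m$, then $R=cR+\mathfrak m$ and so $\mathfrak m=\mathfrak m^2$. Hence $c\in\mathfrak m$ and $c^2=0$.

Choose $\mathfrak m^2\subset\mathfrak a\subset\mathfrak m$ with $\dim_{\mathbb F_q}\mathfrak m/\mathfrak a=1$, and choose $\eta\in\mathfrak m\setminus\mathfrak a$. Then $R/\mathfrak a$ is $\mathbb F_q[\eta]/(\eta^2)$ or the Witt ring $W_2(\mathbb F_q)$. Let $\Omega$ be the valuation ring of an algebraic closure of $\mathbb F_q((z))$. In the respective cases, put $\Lambda=\Omega[\eta]/(\eta^2)$ or $\Lambda=W_2(\Omega)$. Then $\Lambda$ is an $R$-algebra in which $\mathfrak m\Lambda=\eta\Lambda$ has square zero, $\Lambda/\eta\Lambda=\Omega$, and multiplication by $\eta$ identifies $\Omega$ with $\eta\Lambda$. A bar denotes reduction modulo $\mathfrak m$.

Fix a special trinomial $f$, and take $\mathcal F=\{f\}$. An *occurrence* in $h\in\mathbb F_q[x]$ is a pair $(a,b)$ of nonconstant polynomials over $\mathbb F_q$ with $h=a\circ f\circ b$ and $a$ separable. By Corollary 2.13, occurrences correspond bijectively to the letters $f$ in (2.6).

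Let $H\in R[x]$. Call an occurrence $(a,b)$ in $\bar H$ *marked for $H$* if there are $\xi_1,\xi_2\in\Lambda$ such that the elements $y_i=b(\bar\xi_i)$ satisfy $f(y_1)=f(y_2)=z$ and
$$H(\xi_1)-H(\xi_2)\notin\eta\,a'(z)\big(f'(y_1)\Omega+f'(y_2)\Omega\big).\tag{3.1}$$
By the chain rule, this condition depends only on the residues $\bar\xi_i$.

Let $\bar G$ and $\bar H$ be nonconstant. Each occurrence in $\bar G\circ\bar H$ comes from exactly one occurrence in $\bar G$ or in $\bar H$. There are three cases.

(i) An occurrence $(a,b)$ in $\bar G$ gives $(a,b\circ\bar H)$. It is marked for $G\circ H$ exactly when $(a,b)$ is marked for $G$, because $\bar H:\Omega\to\Omega$ is onto.

(ii) If $\bar G'\ne0$, an occurrence $(a,b)$ in $\bar H$ gives $(\bar G\circ a,b)$. It is marked for $G\circ H$ exactly when $(a,b)$ is marked for $H$. Indeed, both sides of (3.1) are multiplied by $\bar G'(a(z))\ne0$.

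(iii) If $\bar G=g\circ x^{p^j}$ with $g$ separable and $j\ge1$, an occurrence $(a,b)$ in $\bar H$ gives $(g\circ a^{(j)},b^{p^j})$. This is never marked. The conditions $f(b(\bar\xi_i))^{p^j}=z$ imply $\bar H(\bar\xi_1)=\bar H(\bar\xi_2)$, and then $\bar G'=0$ gives $G(H(\xi_1))=G(H(\xi_2))$.

Define
$$\Delta(H)=\sum_{(a,b)\text{ marked for }H}(a\circ f)'(b)\cdot(b^q-b)\in\mathbb F_q[x],\qquad\Phi(H)=H+c\,\Delta(H).$$
By (i)–(iii),
$$\Delta(G\circ H)=\Delta(G)\circ\bar H+\bar G'(\bar H)\,\Delta(H).$$
This also holds if $\bar G$ or $\bar H$ is constant, since $\Delta(G)$ vanishes on $\mathbb F_q$. As $c\mathfrak m=0$ and $c^2=0$, it follows that $\Phi(G\circ H)=\Phi(G)\circ\Phi(H)$.

Next we check that $H\pm c\Delta(H)$ has the same marked occurrences as $H$. Fix an occurrence $(a,b)$, and consider the summand of $\Delta(H)$ belonging to $(a_1,b_1)$. If that letter stands to the left of $(a,b)$ in (2.6), the summand is a polynomial in $f\circ b$, and it cancels in (3.1). Otherwise $a_1\circ f=a\circ f\circ e$ and $b=e\circ b_1$ for some $e$. Then the summand is divisible by $a'(f\circ b)f'(b)$, and again it does not affect (3.1). So $\Phi$ is bijective, with inverse $H\mapsto H-c\Delta(H)$.

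It remains to see that $\Phi\ne\mathrm{id}$. Let $v$ be the valuation of $\Omega$. By Hensel's lemma, $f(y)=z$ has roots with leading terms $\zeta z^{1/r}$, for all $\zeta$ with $\zeta^r=1$. Two distinct such roots satisfy
$$v(y_1-y_2)=\frac{v(z)}r<\frac{(r-1)v(z)}r=v(f'(y_i)).$$
Hence, if $\bar H=f$, the unique occurrence $(x,x)$ is marked for at least one of $H$ and $H+\eta x$. That polynomial is moved by $\Phi$. □

Combining these results gives the criterion in one variable.

**Theorem 3.10.** *Let $R$ be reduced or Noetherian. All automorphisms of $\operatorname{End}R[x]$ are semi-inner if and only if $R$ is faithful. For Noetherian $R$, this holds if and only if $R$ has no nonzero finite ideal.*

*Proof.* Let $R$ be reduced. If it is faithful, apply Theorem 3.5. Otherwise take a nonzero polynomial of degree $d$ vanishing on $R$, and a nonzero coefficient $c$ of it. For each prime $\mathfrak p\not\ni c$, the quotient $R/\mathfrak p$ is a field with at most $d$ elements. Let $p$ be the characteristic of one of these fields. Multiply $c$ by all prime numbers at most $d$ other than $p$, and put $q=p^{d!}$. Then $c\ne0$, while $pc$, $c^q-c$ and all $c(a^q-a)$ lie in every prime and so vanish. Thus $e=c^{q-1}$ is a nonzero idempotent, and Corollary 3.8 applies to $eR$.

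Let $R$ be Noetherian. It has a nonzero finite ideal exactly when some associated prime $\mathfrak m=\operatorname{Ann}(c)$ has a finite quotient $\mathbb F_q$. In that case $c(x^q-x)$ vanishes on $R$. Conversely, if $R$ is not faithful, then for some $d$ a nonzero element is annihilated by all $\mathrm V(a_0,\dots,a_d)$. Its annihilator lies in an associated prime $\mathfrak m$, and $|R/\mathfrak m|\le d$. This proves the last assertion.

If $R$ is faithful, its minimal primes therefore have infinite quotients. So $R_{\mathrm{red}}$ is faithful, and Theorem 3.5 applies. If $R$ is not faithful, take $\mathfrak m$ as above. When $\mathfrak m=\mathfrak m^2$, it is generated by an idempotent, so $\mathbb F_q$ is a direct factor of $R$ and Corollary 3.8 applies. When $\mathfrak m\ne\mathfrak m^2$, apply Proposition 3.9. □

## 4. AUTOMORPHISMS OF THE CATEGORY $\mathcal{CA}_R^\circ$

Let $\mathcal{CA}_R^\circ$ be the category of polynomial $R$-algebras in finitely many variables. An equivalence $F:\mathcal{CA}_R^\circ\to\mathcal{CA}_S^\circ$ is *semi-inner* if there are an isomorphism $\sigma:R\to S$ and $\sigma$-semi-linear isomorphisms $s_A:A\to F(A)$ with $F(\nu)=s_B\circ\nu\circ s_A^{-1}$ for every $\nu:A\to B$. For automorphisms over a field, the following is [2, Theorem 4.5].

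**Theorem 4.1.** *For arbitrary commutative rings $R$ and $S$, every equivalence $\mathcal{CA}_R^\circ\to\mathcal{CA}_S^\circ$ is semi-inner. In particular, all automorphisms of $\mathcal{CA}_R^\circ$ are semi-inner.*

*Proof.* The inclusion into $R$-algebras and the functor $F$ are realizations of $(\mathcal{CA}_R^\circ)^{\mathrm{op}}$ over $R$ and $S$. Apply Proposition 2.2. □

One case is not fully settled here: one variable over a ring that is neither reduced nor Noetherian. Theorem 3.5, Corollary 3.8 and Proposition 3.9 are valid for such rings, but do not cover all of them.

**Problem 4.2.** *Characterize the non-reduced, non-Noetherian rings $R$ for which every automorphism of $\operatorname{End}R[x]$ is semi-inner.*
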